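# A short proof of consistency and asymptotic normality for the two-threshold tail index estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertail, Clémençon and Fernández proved a deviation bound, strong consistency and asymptotic normality for a tail index estimator of discrete heavy-tailed laws. We give a self-contained one-page proof of all three results. Normality reduces to the characteristic function of one three-valued random variable, and holds under a weaker condition, which is also necessary. The same proof gives their deviation bound and consistency theorem for null recurrent Markov chains. A separate final section proves asymptotic normality for these chains, which they left open.

## 1. The theorem and previous work

Let $S,S_1,S_2,\dots$ be i.i.d. positive integer-valued random variables with
$$\bar F(x):=\mathbb P(S>x)=x^{-\beta}L(x),\qquad x\ge1,\tag{1}$$
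where $\beta>0$ and $L$ is slowly varying. Assuming (1) only at integers gives the same class of laws, by the uniform convergence theorem [2, Theorem 1.2.1]. For real $k$, put
$$p_k=\bar F(e^k),\qquad \hat p_k=\frac1n\sum_{j=1}^n\mathbf 1\{S_j>e^k\},\qquad
\beta(k)=\ln\frac{p_k}{p_{k+1}},\qquad \hat\beta_n(k)=\ln\frac{\hat p_k}{\hat p_{k+1}}.$$
A statistic is set to $0$ when it is undefined. Slow variation gives
$$\beta(k)=\beta+\ln\frac{L(e^k)}{L(e^{k+1})}\longrightarrow\beta\qquad(k\to\infty).$$

**Theorem 1.**

**(a)** For all $n\ge1$, all $k$ and $0<x\le 1/2$,
$$\mathbb P\big(|\hat\beta_n(k)-\beta(k)|\ge2x\big)\le4e^{-np_{k+1}x^2/4}.$$

**(b)** If $k_n\to\infty$ and $np_{k_n}/\ln n\to\infty$, then $\hat\beta_n(k_n)\to\beta$ almost surely.

**(c)** If $k_n\to\infty$ and $np_{k_n}\to\infty$, then
$$\sqrt{np_{k_n}}\,\big(\hat\beta_n(k_n)-\beta(k_n)\big)\Rightarrow\mathcal N(0,e^\beta-1)$$
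and
$$\sqrt{\frac{n\hat p_{k_n}}{e^{\hat\beta_n(k_n)}-1}}\,\big(\hat\beta_n(k_n)-\beta(k_n)\big)\Rightarrow\mathcal N(0,1).$$

This contains all the "Main Results" of Bertail, Clémençon and Fernández [1, §2.1]. We check the correspondence in Section 3.

### Previous results

Carpentier and Kim [3] introduced the estimator. They proved (a) with a larger constant, using Bernstein's inequality, and proved (b) when $L$ has a finite positive limit. The paper [1] extends (b) to general $L$ and proves (c) under the stronger hypothesis of (b).

The only proof of (c) that I know is the one in [1, Appendix A]. It has five stages:

1. It invokes a bivariate central limit theorem for tail array sums, whose proof is referred to the work of Drees and Rootzén on cluster functionals [4].
2. It verifies three hypotheses of that theorem and computes the limiting covariance matrix.
3. It makes a stochastic expansion of the ratio of the two counts.
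4. It proves a lemma that carries the limit through the logarithm.
5. It uses a further Borel–Cantelli lemma to studentize.

For null recurrent chains, [1] proves consistency and, using Montgomery-Smith's maximal inequality, a deviation bound. Asymptotic normality is left open there [1, Remark 4].

### What is new

The main simplification is in (c). We divide each count by its mean and subtract *before* taking any limit. The difference is a single, exactly centred i.i.d. sum with an explicit variance and uniformly small terms. One Taylor expansion and the mean value theorem then replace the five stages. No joint limit theorem and no result of extreme value theory is used. The argument also removes the factor $\ln n$ from the hypothesis.

Parts (a) and (b) follow the plan of [3], namely concentration and then Borel–Cantelli. We apply Chernoff's method directly on the logarithmic scale, so neither Bernstein's inequality nor estimates for the logarithm are needed. This computation also covers random sample sizes (Section 4). The tools in all three parts are classical, and the contribution is the shorter route.

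The central limit theorem for null recurrent chains (Section 5) is, to my knowledge, a new result. The earlier sections do not depend on it.

## 2. Proof of Theorem 1

Write $p=p_k$, $q=p_{k+1}$, $A_n=\hat p_k/p$ and $B_n=\hat p_{k+1}/q$. If $B_n>0$, then $A_n>0$ and
$$\hat\beta_n(k)-\beta(k)=\ln A_n-\ln B_n.\tag{2}$$

**(a)** For real $z$, let
$$Z_n(z)=\exp\{np(zA_n-e^z+1)\}=\prod_{j=1}^n\exp\big\{z\mathbf 1\{S_j>e^k\}-p(e^z-1)\big\}.$$
The factors are independent. Each has mean at most $1$, because $1+p(e^z-1)\le e^{p(e^z-1)}$.

Suppose that $|\ln A_n|\ge x$, where $\ln0=-\infty$. Then $zA_n\ge ze^z$ for $z=x$ or for $z=-x$. For that $z$,
$$\ln Z_n(z)\ge np(ze^z-e^z+1)=np\int_0^z se^s\,ds\ge\frac{npx^2}4,\tag{3}$$
since $e^s\ge1/2$ for $|s|\le1/2$. Markov's inequality gives $\mathbb P(|\ln A_n|\ge x)\le2e^{-npx^2/4}$. The same holds for $B_n$ with $q$ in place of $p$. As $q\le p$,
$$\mathbb P\big(|\ln A_n|\ge x\ \text{ or }\ |\ln B_n|\ge x\big)\le4e^{-nqx^2/4}.\tag{4}$$
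Together with (2), this proves (a).

From now on take $k=k_n\to\infty$, so that $\lambda:=p/q\to e^\beta$.

**(b)** Here $nq/\ln n\to\infty$, so the bound in (a) is summable in $n$ for every fixed $x$. By Borel–Cantelli, $\hat\beta_n(k_n)-\beta(k_n)\to0$ almost surely. Also $\beta(k_n)\to\beta$.

**(c)** Put
$$W_n=\sqrt{np}\,(A_n-B_n)=\sum_{j=1}^n\xi_j,\qquad
\xi_j=\frac{\mathbf 1\{S_j>e^k\}-\lambda\mathbf 1\{S_j>e^{k+1}\}}{\sqrt{np}}.$$
For each $n$ the $\xi_j$ are i.i.d. Since $\lambda q=p$,
$$\mathbb E\xi_1=0,\qquad
\mathbb E\xi_1^2=\frac{p-2\lambda q+\lambda^2q}{np}=\frac{\lambda-1}n,\qquad
|\xi_1|\le\frac{\lambda}{\sqrt{np}}\to0.$$
Hence $\mathbb E|\xi_1|^3=o(1/n)$. The bound $|e^{iy}-1-iy+y^2/2|\le|y|^3/6$ now gives, for real $t$,
$$\mathbb Ee^{itW_n}=\Big(1-\frac{t^2(\lambda-1)+o(1)}{2n}\Big)^n\longrightarrow e^{-t^2(e^\beta-1)/2}.$$
By this and (4),
$$W_n\Rightarrow\mathcal N(0,e^\beta-1),\qquad A_n\to1\ \text{ and }\ B_n\to1\ \text{ in probability}.\tag{5}$$

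On the event $\{B_n>0\}$, whose probability tends to $1$, apply the mean value theorem to (2):
$$\sqrt{np}\,\big(\hat\beta_n(k_n)-\beta(k_n)\big)=W_n/\theta_n,\qquad\theta_n\text{ between }A_n\text{ and }B_n.$$
Slutsky's theorem gives the first limit. In particular, $\hat\beta_n(k_n)\to\beta$ in probability. The second statistic is the first multiplied by $\big(A_n/(e^{\hat\beta_n(k_n)}-1)\big)^{1/2}$, which tends in probability to $(e^\beta-1)^{-1/2}$. This gives the second limit. ∎

## 3. Correspondence with the statements of [1]

**Deviation bound (Proposition 2.1).** Let $0<\delta<1/2$ and $u=\ln(2/\delta)/n$, and assume $p_{k+1}\ge16u$. Then $x=2\sqrt{u/p_{k+1}}\le1/2$. By (a), with probability at least $1-2\delta$,
$$|\hat\beta_n(k)-\beta|\le4\sqrt{\frac u{p_{k+1}}}+\left|\ln\frac{L(e^k)}{L(e^{k+1})}\right|.$$
This is the bound of [1], with $4$ in place of $6$.

**Consistency and normality (Theorems 2.1 and 2.2).** These assume $k_n\to\infty$ and $(\ln n)e^{\beta k_n}/n=o(L(e^{k_n}))$. The second condition says exactly that $np_{k_n}/\ln n\to\infty$, so (b) and (c) apply.

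**Logarithmic thresholds (Corollary 2.1).** If $k_n=a\ln n$ with $0<a<1/\beta$, then $np_{k_n}=n^{1-a\beta+o(1)}$, so (b) applies.

**Centring at $\beta$ (Corollary 2.2).** The additional hypothesis is
$$\sqrt{np_{k_n}}\,\big(1-L(e^{k_n})/L(e^{k_n+1})\big)\to0.\tag{6}$$
The bracket equals $1-e^{\beta(k_n)-\beta}$. So (6) is equivalent to $\sqrt{np_{k_n}}(\beta(k_n)-\beta)\to0$, and under it $\beta$ may replace $\beta(k_n)$ in both limits of (c).

**Sharpness of (c).** Given $k_n\to\infty$, the condition $np_{k_n}\to\infty$ is necessary. If $np$ is bounded along a subsequence, then $\mathbb P(B_n=0)=(1-q)^n$ stays away from $0$ along it. On this event the first statistic in (c) takes the deterministic value $-\sqrt{np}\,\beta(k_n)$. Laws with an atom of mass bounded away from $0$ cannot converge to a continuous law.

## 4. Null recurrent Markov chains

Consider a Harris recurrent chain with an accessible atom and any initial law. Let $\tau_1<\tau_2<\cdots$ be the times of its visits to the atom. By the strong Markov property, the durations $S_j=\tau_{j+1}-\tau_j$ are i.i.d. and independent of $\tau_1$.

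As in [1], assume that the chain is $\beta$-regular with $0<\beta<1$. This is equivalent to the $S_j$ satisfying (1), by [7, Theorem 3.1]. The number of durations completed by time $n$ is
$$N_n=\#\{j\ge1:\tau_{j+1}\le n\}.$$
It tends to infinity almost surely, since every $\tau_j$ is finite.

**Corollary 2.**

**(a)** For every $r>0$, every $k$ and $0<x\le1/2$,
$$\mathbb P\big(|\hat\beta_{N_n}(k)-\beta(k)|\ge2x\big)\le\mathbb P(N_n<r)+4e^{-rp_{k+1}x^2/4}.$$

**(b)** Under the hypotheses of Theorem 1(b), $\hat\beta_{N_n}(k_{N_n})\to\beta$ almost surely.

*Proof.* (a) For fixed $k$ and $z$, the products $Z_m(z)$ form a nonnegative supermartingale started at $1$. Ville's maximal inequality states that $\mathbb P(\sup_mZ_m(z)\ge y)\le1/y$ for $y>0$. Using it in place of Markov's inequality after (3) gives
$$\mathbb P\big(|\ln A_m|\ge x\text{ for some }m\ge r\big)\le2e^{-rpx^2/4}.$$
The same holds for $B_m$ with $q$ in place of $p$. Now use (2).

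(b) As in [1], substitute $N_n\to\infty$ into the almost sure limit of Theorem 1(b). ∎

Part (b) is Theorem 3.2 of [1]. Part (a) implies its Proposition 3.4. In that proposition $0<R<H$, $0<\delta<1/2$, and $n$ is large enough that $\mathbb P(R\le N_n\bar F(n)\le H)>1-\delta$. The remaining hypothesis can be written as
$$\rho:=60\sqrt{\frac{H\bar F(n)\ln(36/\delta)}{R^2p_{k+1}}}\le\frac32.$$
The conclusion is that $|\hat\beta_{N_n}(k)-\beta|\le\rho+|\beta(k)-\beta|$ with probability greater than $1-2\delta$.

To obtain it, take $r=R/\bar F(n)$ and $x=\rho/30\le1/20$ in (a). Then $\mathbb P(N_n<r)<\delta$ and $rp_{k+1}x^2/4\ge\ln(36/\delta)$. The conclusion follows, even with $\rho/15$ in place of $\rho$.

## 5. Asymptotic normality for null recurrent chains

We keep the setting of Section 4.

**Theorem 3.** If $k_m\to\infty$ and $mp_{k_m}\to\infty$, then both limits of Theorem 1(c) hold with $n$ replaced throughout by $N_n$. In particular,
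$$\sqrt{N_n\,p_{k_{N_n}}}\,\big(\hat\beta_{N_n}(k_{N_n})-\beta(k_{N_n})\big)\Rightarrow\mathcal N(0,e^\beta-1).$$
If (6) also holds, then $\beta$ may replace $\beta(k_{N_n})$.

Random-index central limit theorems are known for sums of a fixed function of the regeneration blocks; see [6] and its references. Here the function changes with the sample size, and no monotonicity or regularity of $(k_m)$ is assumed. The idea is that $N_n$ is determined, with high probability, by a few very long durations, and these barely affect the statistic.

We use two classical consequences of (1) with $0<\beta<1$.

* **Karamata's theorem** [2, Proposition 1.5.8]. As $y\to\infty$, $\int_0^y\bar F(s)\,ds\sim y\bar F(y)/(1-\beta)$.
* **The Dynkin–Lamperti theorem** [5, §XIV.3]. The overshoot $V_n=\tau_1+S_1+\dots+S_{N_n+1}-n$ satisfies $V_n/n\Rightarrow V$, where $V$ has density $\pi^{-1}\sin(\pi\beta)\,v^{-\beta}(1+v)^{-1}$ on $(0,\infty)$. The usual statement has no delay $\tau_1$. This version follows by conditioning on $\tau_1$.

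**Lemma 4.** Let $Y_m=f_m(S_1,\dots,S_m)$, where changing one argument of the real function $f_m$ changes its value by at most $c_m$. If $c_m\to0$ and $Y_m\Rightarrow Y$, then $Y_{N_n}\Rightarrow Y$.

*Proof.* Set $f_0=0$. Fix $\varepsilon\in(0,1)$, and let $n$ be large enough that $\mathbb P(S\le\varepsilon n)>0$. Call $S_j$ *long* if $S_j>\varepsilon n$. Define
$$M=\max\Big\{m\ge0:\sum_{j\le m}S_j\mathbf 1\{S_j>\varepsilon n\}\le n\Big\},\qquad G=\min\{j:S_j>n\}.$$
Then $N_n\le M<G$ and $\mathbb EG=1/\bar F(n)$. The event $\{G\ge j\}$ is independent of $S_j$, so Wald's identity holds for every $h\ge0$:
$$\mathbb E\sum_{j\le G}h(S_j)=\mathbb Eh(S)/\bar F(n).\tag{7}$$

*Step 1: $\lim_{\varepsilon\to0}\limsup_n\mathbb P(M\ne N_n)=0$.*

Let $Q=\sum_{j\le G}S_j\mathbf 1\{S_j\le\varepsilon n\}$. By (7) and Karamata's theorem,
$$\frac{\mathbb EQ}n\le\frac{\int_0^{\varepsilon n}\bar F(s)\,ds}{n\bar F(n)}\longrightarrow\frac{\varepsilon^{1-\beta}}{1-\beta}.$$
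If $M>N_n$, the long terms among $S_1,\dots,S_{N_n+1}$ sum to at most $n$, and the others sum to at most $Q$. Thus $V_n-\tau_1\le Q$. Since $(V_n-\tau_1)/n\Rightarrow V$, Markov's inequality gives, for every $\eta>0$,
$$\limsup_n\mathbb P(M\ne N_n)\le\mathbb P(V\le\eta)+\frac{\varepsilon^{1-\beta}}{(1-\beta)\eta}.$$
Let $\varepsilon\to0$, and then $\eta\to0$.

*Step 2: for fixed $\varepsilon$, $Y_M\Rightarrow Y$.*

Let $\mu$ be the law of $S$ conditioned on $S\le\varepsilon n$. Replace each long $S_j$ by an independent draw from $\mu$, and keep the other terms. Call the resulting sequence $(S'_j)$, and put $Y'_m=f_m(S'_1,\dots,S'_m)$. Given the positions and values of all the long terms, the $S'_j$ are i.i.d. with law $\mu$. These positions and values determine $M$, so $(S'_j)$ is independent of $M$.

Fix a 1-Lipschitz function $g:\mathbb R\to[0,1]$ and an integer $\ell\ge1$. Put
$$c=\sup_{m\ge\ell}c_m,\qquad d=\sup_{m\ge\ell}|\mathbb Eg(Y_m)-\mathbb Eg(Y)|,\qquad\kappa_n=\frac{\bar F(\varepsilon n)}{\bar F(n)}\to\varepsilon^{-\beta}.$$
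By (7), the expected number of long terms up to index $G$ is $\kappa_n$. Hence
$$|\mathbb Eg(Y_M)-\mathbb Eg(Y'_M)|\le\mathbb P(M<\ell)+c\kappa_n.$$
For deterministic $m\ge\ell$, the expected number of long terms up to index $m$ is $m\bar F(\varepsilon n)$. Hence
$$|\mathbb Eg(Y'_m)-\mathbb Eg(Y)|\le c\,m\bar F(\varepsilon n)+d.$$
Average this over the law of $M$, using independence and $\mathbb EM\le1/\bar F(n)$:
$$|\mathbb Eg(Y'_M)-\mathbb Eg(Y)|\le\mathbb P(M<\ell)+c\kappa_n+d.$$
Since $M\ge N_n\to\infty$, we obtain
$$\limsup_n|\mathbb Eg(Y_M)-\mathbb Eg(Y)|\le2c\,\varepsilon^{-\beta}+d.$$
The right side tends to $0$ as $\ell\to\infty$, which proves Step 2.

Finally, $|\mathbb Eg(Y_{N_n})-\mathbb Eg(Y_M)|\le\mathbb P(M\ne N_n)$, so the two steps prove the lemma. ∎

*Proof of Theorem 3.* Take $A_m,B_m,W_m$ from Section 2, with $k=k_m$. Changing one observation changes them by at most $1/(mp)$, $1/(mq)$ and $\lambda/\sqrt{mp}$ respectively. All three bounds tend to $0$. By Lemma 4, the limits (5) therefore hold at the index $N_n$. Also $\beta(k_{N_n})\to\beta$ and $N_np_{k_{N_n}}\to\infty$ almost surely. The last paragraph of Section 2 now applies unchanged.

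Under (6), the deterministic sequence $\sqrt{mp_{k_m}}(\beta(k_m)-\beta)$ tends to $0$. It therefore tends to $0$ almost surely along $m=N_n$, which gives the last assertion. ∎

**Example.** Suppose $L(x)\to C\in(0,\infty)$ and take $k_m=\ln m$, so that $mp_{k_m}\sim Cm^{1-\beta}$. The variable $N_n\bar F(n)$ converges in law to a strictly positive variable, a multiple of a Mittag-Leffler variable [7, Theorem 3.2]. By Theorem 3, the stochastic error $\hat\beta_{N_n}(\ln N_n)-\beta(\ln N_n)$ is thus of exact order $n^{-\beta(1-\beta)/2}$ in probability. This is the rate predicted in [1, Remark 4].

## References

1. P. Bertail, S. Clémençon and C. Fernández, *Tail index estimation for discrete heavy-tailed distributions with application to statistical inference for regular Markov chains*, arXiv:2407.05281.
2. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
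3. A. Carpentier and A. K. H. Kim, *Adaptive and minimax optimal estimation of the tail coefficient*, Statistica Sinica 25 (2015); arXiv:1309.2585.
4. H. Drees and H. Rootzén, *Limit theorems for empirical processes of cluster functionals*, Annals of Statistics 38 (2010); arXiv:0910.0343.
5. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
6. C. Fernández, *Regenerative bootstrap for β-null recurrent Markov chains*, arXiv:2407.05284.
7. H. A. Karlsen and D. Tjøstheim, *Nonparametric estimation in null recurrent time series*, Annals of Statistics 29 (2001), 372–416.
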